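\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\uH}{\underline{H}}
\newcommand{\dH}{\hat{\underline{H}}}

\begin{document}

\title[A short proof of stability in Kazhdan-Lusztig combinatorics]
{A short proof of stability in\\ Kazhdan-Lusztig combinatorics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Creedon and Mazorchuk proved that, for fixed $x,y\in S_n$, the expansion of
$\dH_x\uH_y$ in the dual Kazhdan-Lusztig basis of the Hecke algebra of $S_k$
is independent of $k$ for large $k$, and involves only permutations from
$S_{2^{\ell(y)}n}$. We derive this from the rule for multiplying a
Kazhdan-Lusztig basis element by a generator and the pigeonhole principle.
The proof also gives the bound $2n-1$, for all $y$. We show that this bound
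is attained.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

Consider the principal block of the BGG category $\mathcal{O}$ for
$\mathfrak{sl}_k$. Its simple modules $L_x$ and its indecomposable projective
endofunctors $\theta_y$ are indexed by the symmetric group $S_k$, see
\cite{BG}. In the Hecke algebra of $S_k$, the functor $\theta_y$ is represented
by the Kazhdan-Lusztig (KL) basis element $\uH_y$, and the module $L_x$ by the
dual KL basis element $\dH_x$. Thus the dual KL expansion of $\dH_x\uH_y$ lists
the graded composition factors of $\theta_yL_x$. These products play an
important role in the study of Kostant's problem, see \cite{KMM}.

Fix $x,y\in S_n$ and let $k$ grow. Unlike $\uH_y$, the element $\dH_x$ changes
with $k$. Nevertheless, Creedon and Mazorchuk showed in \cite[Theorem~1]{CM}
that the coefficients of $\dH_x\uH_y$ do not depend on $k$, and that they vanish
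outside $S_{2^{\ell(y)}n}$. They used this to make projective functors act on
finite length modules over $\mathfrak{sl}_\infty$. Their proof, the only one
known to us, first reduces to a simple reflection $y$ by positivity of the KL
structure constants. It then combines properties of the $\mu$-function, the
Robinson-Schensted description of cells, and the comparison of the two-sided
order with the dominance order from \cite{Ge}. Each letter in a reduced word
for $y$ doubles the bound.

In this note we prove the theorem without any of these tools and without
induction on $y$. Suppose that $\dH_w$ occurs in $\dH_x\uH_y$. Then $w$ has no
left descent $s_i$ with $i\geq n$. It also has no right descent $s_i$ with
$i>n$, because such $s_i$ commute with all of $S_n$. These two conditions alone
force $w\in S_{2n-1}$. So the proof gives a linear bound in place of the
exponential one, see Theorem~\ref{mainthm}.

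Several ingredients come from earlier work. The proof of
Theorem~\ref{mainthm}\eqref{m.1} is the duality argument of \cite{CM}. The
statement about left descents, with its proof, is the classical
\cite[Proposition~2.4]{KL}. The idea of bounding a permutation through the
absence of large descents is present in \cite[Lemma~2]{CM}, where it is carried
out on Young tableaux. Our final count is an instance of the familiar
description of minimal double coset representatives in $S_k$, see e.g.
\cite[Section~6]{Pe}. What we add is the use of commutation to treat every $y$
in one step, and the observation that no information about cells is then needed.

Section~\ref{s2} fixes notation and states the theorem, which is proved in
Section~\ref{s3}. Section~\ref{s4}, which is not needed for that proof, shows
that the bound $2n-1$ is sharp.

\section{The Hecke algebra and its bases}\label{s2}

\subsection{Symmetric group}\label{s2.1}

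We compose permutations from right to left. For $n\leq k$, we identify $S_n$
with the subgroup of $S_k$ fixing all $i>n$. Write $s_i=(i,i+1)$, let $\ell$ be
the length function, and let $\prec$ be the Bruhat order. A simple reflection
$s$ is a {\em right descent} of $w$ if $ws\prec w$, and a {\em left descent} if
$sw\prec w$. Explicitly,
\begin{equation}\label{eq-desc}
ws_i\prec w\iff w(i)>w(i+1),\qquad
s_iw\prec w\iff w^{-1}(i)>w^{-1}(i+1).
\end{equation}
In particular, an element of $S_n$ has no left or right descent $s_i$ with
$i\geq n$.

\subsection{Hecke algebra}\label{s2.2}

The {\em Hecke algebra} $\mathbf{H}_k$ is the $\mathbb{Z}[v,v^{-1}]$-algebra
with basis $\{H_w\,:\,w\in S_k\}$ in which, for a simple reflection $s$,
\begin{equation}\label{eq-hecke}
H_wH_s=
\begin{cases}
H_{ws},& w\prec ws;\\
H_{ws}+(v^{-1}-v)H_w,& ws\prec w.
\end{cases}
\end{equation}
For $n\leq k$, the algebra $\mathbf{H}_n$ is the subalgebra of $\mathbf{H}_k$
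generated by $H_{s_1},\dots,H_{s_{n-1}}$. Hence $H_{s_i}$ commutes with
$\mathbf{H}_n$ for all $i>n$. We denote by $h\mapsto h^*$ the
$\mathbb{Z}[v,v^{-1}]$-linear map with $H_w^*=H_{w^{-1}}$. It restricts to a
bijection of $\mathbf{H}_n$.

\subsection{Kazhdan-Lusztig basis}\label{s2.3}

By \cite{KL}, for each $w\in S_k$ there is a unique element
$\uH_w\in H_w+\sum_{z}v\mathbb{Z}[v]H_z$ fixed by the ring involution
$v\mapsto v^{-1}$, $H_s\mapsto H_s^{-1}$. These elements form the
{\em KL basis}. For example, $\uH_e=1$ and $\uH_s=H_s+v$. By uniqueness, the KL
basis of $\mathbf{H}_n$ is a subset of the KL basis of $\mathbf{H}_k$, so we do
not record the rank in the notation $\uH_w$.

The only further fact that we need is the multiplication rule
\begin{equation}\label{eq-mult}
\uH_w\uH_s=
\begin{cases}
(v+v^{-1})\uH_w,& ws\prec w;\\[1mm]
\displaystyle\uH_{ws}+\sum_{zs\prec z\prec w}\mu(z,w)\uH_z,& w\prec ws,
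\end{cases}
\end{equation}
together with its mirror image for $\uH_s\uH_w$, see \cite[\S 2.3]{KL} or
\cite[Theorem~6.6 and Corollary~6.7]{Lu}. Here the $\mu(z,w)$ are integers
whose values play no role in Section~\ref{s3}.

We say that $\uH_z$ {\em occurs} in $h$ if it has a non-zero coefficient in the
KL expansion of $h$. Inspecting \eqref{eq-mult} and its mirror image, we see
that, for any $h\in\mathbf{H}_k$,
\begin{equation}\label{eq-occ}
\begin{aligned}
&\text{if $\uH_z$ occurs in $h\uH_s$, then $zs\prec z$;}\\
&\text{if $\uH_z$ occurs in $\uH_sh$, then $sz\prec z$.}
\end{aligned}
\end{equation}

\subsection{Dual Kazhdan-Lusztig basis}\label{s2.4}

Equip $\mathbf{H}_k$ with the symmetric $\mathbb{Z}[v,v^{-1}]$-bilinear form for
which $(H_x,H_y)=\delta_{x,y}$. The {\em dual KL basis}
$\{\dH^{(k)}_w\,:\,w\in S_k\}$ is defined by
$(\dH^{(k)}_x,\uH_y)=\delta_{x,y}$. It does depend on $k$. We write
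$[h:\dH^{(k)}_w]$ for the coefficient of $\dH^{(k)}_w$ in $h\in\mathbf{H}_k$,
and $[h:\uH_w]$ for the coefficient of $\uH_w$. Thus
$[h:\dH^{(k)}_w]=(h,\uH_w)$ and $[h:\uH_w]=(\dH^{(k)}_w,h)$.

\subsection{Main result}\label{s2.5}

The following statement contains \cite[Theorem~1]{CM}.

\begin{theorem}\label{mainthm}
Let $n\geq 1$ and $x,y\in S_n$.
\begin{enumerate}[$($a$)$]
\item\label{m.1} For all $w\in S_n$ and all $k,m\geq n$, we have
\begin{displaymath}
[\dH^{(k)}_x\uH_y:\dH^{(k)}_w]=[\dH^{(m)}_x\uH_y:\dH^{(m)}_w].
\end{displaymath}
\item\label{m.2} Let $k\geq n$ and $w\in S_k$ satisfy
$[\dH^{(k)}_x\uH_y:\dH^{(k)}_w]\neq 0$. Then $w$ belongs both to $S_{2n-1}$
and to $S_{2^{\ell(y)}n}$.
\end{enumerate}
\end{theorem}

Combining Claim~\eqref{m.2} with Claim~\eqref{m.1} for $S_{2n-1}$, we see that
the whole expansion of $\dH^{(k)}_x\uH_y$ is the same for all $k\geq 2n-1$.

\subsection{Example}\label{s2.6}

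Take $n=2$ and $x=y=s_1$. By the theorem, a computation in $S_3$ gives, for
every $k\geq 3$,
\begin{displaymath}
\dH^{(k)}_{s_1}\uH_{s_1}=
\dH^{(k)}_{e}+(v+v^{-1})\dH^{(k)}_{s_1}+\dH^{(k)}_{s_1s_2}.
\end{displaymath}
For $k=2$, the last summand is absent.

\section{Proof of Theorem~\ref{mainthm}}\label{s3}

\subsection{Proof of Claim~\eqref{m.1}}\label{s3.1}

By \eqref{eq-hecke}, the matrix of right multiplication by $H_s$ in the basis
$\{H_w\}$ is symmetric. Hence $(ah,b)=(a,bh^*)$ for all
$a,b,h\in\mathbf{H}_k$. For $x,y,w\in S_k$, this gives
\begin{equation}\label{eq-adj}
[\dH^{(k)}_x\uH_y:\dH^{(k)}_w]=(\dH^{(k)}_x\uH_y,\uH_w)
=(\dH^{(k)}_x,\uH_w\uH_y^*)=[\uH_w\uH_y^*:\uH_x].
\end{equation}
If $x,y,w\in S_n$, then the right hand side is computed inside $\mathbf{H}_n$,
so it does not depend on $k$. This proves Claim~\eqref{m.1}.

\subsection{Descents}\label{s3.2}

By \eqref{eq-adj}, the hypothesis of Claim~\eqref{m.2} says that $\uH_x$ occurs
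in $\uH_wh$, where $h=\uH_y^*\in\mathbf{H}_n$.

\begin{lemma}\label{lem}
Let $x\in S_n$, $h\in\mathbf{H}_n$ and $w\in S_k$, where $k\geq n$. If $\uH_x$
occurs in $\uH_wh$, then
\begin{equation}\label{eq-chains}
w^{-1}(n)<w^{-1}(n+1)<\dots<w^{-1}(k)
\quad\text{and}\quad
w(n+1)<\dots<w(k).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $s_iw\prec w$ for some $i\geq n$. Then $\uH_x$ occurs in
\begin{displaymath}
(v+v^{-1})\uH_wh=\uH_{s_i}\uH_wh,
\end{displaymath}
so $s_ix\prec x$ by \eqref{eq-occ}. This is impossible, as $x\in S_n$.

Suppose that $ws_i\prec w$ for some $i>n$. Since $\uH_{s_i}$ commutes with $h$,
the element $\uH_x$ occurs in
\begin{displaymath}
(v+v^{-1})\uH_wh=\uH_w\uH_{s_i}h=\uH_wh\uH_{s_i},
\end{displaymath}
so $xs_i\prec x$ by \eqref{eq-occ}. This is again impossible. Now
\eqref{eq-chains} follows from \eqref{eq-desc}.
\end{proof}

\subsection{Proof of Claim~\eqref{m.2}}\label{s3.3}

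If $w\in S_n$, there is nothing to prove. Otherwise, let $m>n$ be the largest
number moved by $w$. Then $w$ permutes $\{1,\dots,m\}$ and $w(m)<m$. By
Lemma~\ref{lem}, we have $w(n+1)<\dots<w(m)<m$, and therefore
$w^{-1}(m)\leq n$. The other chain in \eqref{eq-chains} now gives
\begin{displaymath}
1\leq w^{-1}(n)<w^{-1}(n+1)<\dots<w^{-1}(m)\leq n.
\end{displaymath}
These are $m-n+1$ distinct elements of $\{1,\dots,n\}$. Hence $m\leq 2n-1$,
that is, $w\in S_{2n-1}$.

Finally, if $y\neq e$, then $2n-1<2^{\ell(y)}n$, while if $y=e$, then
$w=x\in S_n$. In both cases $w\in S_{2^{\ell(y)}n}$. \qed

\section{Complement: sharpness of the bound}\label{s4}

We write permutations in one-line notation, $w=[w(1),w(2),\dots]$, and omit
trailing fixed points. In this section only, we use three more standard facts.
\begin{itemize}
\item We have $\mu(a,b)\geq 0$, see \cite{KL2}.
\item We have $\mu(a,b)=1$ if $b$ covers $a$ in the Bruhat order, see \cite{KL}.
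\item Let $b$ be obtained from $a$ by exchanging entries $a(p)<a(q)$, where
$p<q$. If there is no $i$ with $p<i<q$ and $a(p)<a(i)<a(q)$, then $b$ covers
$a$, see \cite[Lemma~2.1.4]{BB}.
\end{itemize}

\begin{proposition}\label{prop}
Let $n\geq 2$ and $k\geq 2n-1$. Put
\begin{displaymath}
x=[n,n-1,\dots,1]\in S_n,\qquad
w=[n,n+1,\dots,2n-1,1,2,\dots,n-1]\notin S_{2n-2}.
\end{displaymath}
Then $[\dH^{(k)}_x\uH_y:\dH^{(k)}_w]\neq 0$ for some $y\in S_n$.
\end{proposition}

\begin{proof}
Write $a\to b$ if $b$ covers $a$ and some simple reflection $s\in S_n$ is a
right descent of $a$ but not of $b$. In this case $\uH_a$ occurs in
$\uH_b\uH_s$, by \eqref{eq-mult}. It is enough to find a chain
$x\to\dots\to w$. Indeed, let $t_1,\dots,t_r$ be the corresponding simple
reflections. As all coefficients in \eqref{eq-mult} are non-negative, $\uH_x$
occurs in $\uH_w\uH_{t_r}\cdots\uH_{t_1}$. The elements $\uH_y^*$, for
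$y\in S_n$, span $\mathbf{H}_n$. So $\uH_x$ occurs in some $\uH_w\uH_y^*$, and
we conclude by \eqref{eq-adj}.

For $1\leq j\leq n$, set
\begin{displaymath}
u_j=[\,\underbrace{n,n+1,\dots,n+j-1}_{j},\
\underbrace{n-1,n-2,\dots,j}_{n-j},\
\underbrace{1,2,\dots,j-1}_{j-1}\,].
\end{displaymath}
Then $u_1=x$ and $u_n=w$. For $j<n$, we pass from $u_j$ to $u_{j+1}$ as follows.
First exchange the entry $j$, in position $n$, with the entry $n+j$, in
position $n+j$. This is a covering, since the entries in between are smaller
than $j$. Then move $n+j$ to the left, one place at a time, until it reaches
position $j+1$. These steps are coverings as well.

Consider the step that brings $n+j$ into position $p$, where
$j+1\leq p\leq n$. Before this step, positions $p-1$ and $p$ carry the same
entries as in $u_j$, so $s_{p-1}\in S_n$ is a right descent. After the step it
is not, because $n+j$ exceeds all entries to its left. Hence every step is an
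arrow $\to$, which gives the required chain.
\end{proof}

For $n=3$, the chain is $32145\to 32415\to 34215\to 34512$. By
Proposition~\ref{prop}, the number $2n-1$ is the smallest rank from which the
expansions of $\dH^{(k)}_x\uH_y$ are stable for all $x,y\in S_n$.

\end{document}
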